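# A short proof of the factorization and parameterization of Markovian ADMG models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Richardson (2014) characterized the Markov model of an acyclic directed mixed graph by a factorization into heads and tails. They parameterized the binary model by conditional probabilities and showed that it is a curved exponential family. We give a short proof of these results. The factorization and the parameterization both follow from one identity, obtained by writing a marginal density in two ways and cancelling a common factor. Neither result requires positivity. The factorization is proved for general densities, and the parameterization for all finite state spaces.

## 1. Introduction

An *acyclic directed mixed graph* (ADMG) has a finite vertex set $V$ and edges of two kinds, directed ($\to$) and bidirected ($\leftrightarrow$), with no directed cycle. A pair of vertices may carry one edge of each kind. The m-separation rule assigns a list of conditional independences to the graph, and the distributions satisfying them form its *Markov model*. Such lists arise when some variables of a DAG model are hidden.

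Evans and Richardson (2014), henceforth ER, proved four theorems about this model: a factorization criterion (their Theorem 4.12), an inclusion–exclusion formula for binary probabilities (5.1), a description of the parameter space (6.2), and smoothness (6.5). We reprove all four. The only theorem about graphical models that we assume is the equivalence of the global and local Markov properties [Richardson (2003)], which ER also assume.

The difficulty already appears in the graph
$$
\mathcal K:\qquad 1\to3,\quad 2\to4,\quad 1\leftrightarrow4,\quad 2\leftrightarrow3,
$$
whose factorization is $f_{1234}=f_{14|2}\,f_{23|1}$. Each factor conditions on a variable that the other describes, so the blocks $\{1,4\}$ and $\{2,3\}$, called *heads*, cannot be added one after another. If vertices are added one at a time instead, the heads are rearranged as the induction proceeds.

Richardson (2009) stated the criterion and sketched a way to track this rearrangement, which ER completed. They construct a vertex ordering compatible with two partitions at once, split the heads into univariate factors, and regroup these by m-separation arguments. This takes ten auxiliary results in their appendix. Their parameterization then needs a further induction over partially expanded terms, governed by a condition called reducibility.

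We avoid tracking the rearrangement. It is confined to one district, and the factors belonging to a district do not depend on the ancestral set around it. We may therefore work in the smallest such set, in which the district's head does come last. There the induction hypothesis gives two expressions for one marginal density, and the other districts cancel. The resulting identity, Lemma 4.3, yields both the factorization and the parameterization.

This cancellation argument and its double use are the contribution of the paper. The other ingredients have the following sources.

- Heads and tails are due to Richardson (2009), the partition to ER, and factorization over districts to Tian and Pearl (2002). Lemma 4.3 is a variant of the lemma in ER's appendix that removes one barren vertex, but its proof is different.
- The binary forms of the rules in Lemma 5.2 occur in ER, and Section 6 is essentially their argument. Drton and Richardson (2008) and Drton (2009) had treated bidirected graphs and chain graphs.
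- The induction in Section 5 is modelled on Theorem 5.4 of Evans and Richardson (2019), the closest later work. That theorem concerns the nested Markov model, whose definition already requires district factors to marginalize consistently. For the ordinary model this consistency must be proved, and Lemma 4.3 proves it. The nonbinary formula has the same shape as the nested one; see also Wei (2026).

Andrews et al. (2022) give a different factorization criterion, for positive densities, which we do not use.

Section 2 fixes notation, and Section 3 treats the partition into heads. Sections 4, 5 and 6 prove the factorization, the parameterization and smoothness, and Section 7 comments on the argument. Three routine verifications are in the Appendix.

## 2. Graphical definitions and Markov properties

Fix an ADMG $\mathcal G$. Write $\operatorname{pa}(W)$ for the parents of vertices in $W$, and $\operatorname{an}(W)$ for their ancestors, including $W$ itself. We abbreviate $W\setminus\{v\}$ to $W-v$.

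A set $A$ is *ancestral* if $\operatorname{an}(A)=A$. The set $\operatorname{barren}(W)$ consists of those vertices of $W$ that are not proper ancestors of any vertex of $W$. By acyclicity,
$$
\operatorname{an}(\operatorname{barren}(W))=\operatorname{an}(W),\qquad
\operatorname{barren}(\operatorname{an}(W))=\operatorname{barren}(W).
$$
Deleting any subset of $\operatorname{barren}(A)$ from an ancestral set $A$ leaves an ancestral set.

The *districts* of $A$ are its connected components under the bidirected edges with both ends in $A$. If $A$ is ancestral and $v\in\operatorname{barren}(A)$ lies in the district $D$, the *Markov blanket* of $v$ is
$$
\operatorname{mb}(v,A)=(D\cup\operatorname{pa}(D))-v.
$$

**Definition 2.1.** An interior vertex of a path is a *collider* if both of its edges on the path have arrowheads at it. Disjoint sets $K,L$ are *m-separated* by a third disjoint set $U$ if every path between them has a non-collider in $U$ or a collider outside $\operatorname{an}(U)$. The distribution $P$ of $(X_v)_{v\in V}$ is *Markov* (obeys the global Markov property) if $X_K\perp\!\!\!\perp X_L\mid X_U$ for every such triple.

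**Proposition 2.2** [Richardson (2003), Theorem 2]. *Fix a topological ordering of $V$. Then $P$ is Markov if and only if, for every nonempty ancestral set $A$ with last vertex $v$,*
$$
X_v\perp\!\!\!\perp X_{(A-v)\setminus \operatorname{mb}(v,A)}\mid X_{\operatorname{mb}(v,A)}.
$$

Each $X_v$ takes values in a finite set or Euclidean space $\mathfrak X_v$, and $P$ has a density with respect to a $\sigma$-finite product measure $\mu$. Equalities between densities are meant $\mu$-almost everywhere. Write $f_U$ for the marginal densities, with $f_\varnothing=1$. The conditional density $f_{K|U}=f_{K\cup U}/f_U$ is defined on $\{f_U>0\}$, and we extend it by zero elsewhere.

We use the elementary criterion that $X_K\perp\!\!\!\perp X_L\mid X_U$ if and only if $f_{K\cup L\cup U}$ is a function of $x_{K\cup U}$ times a function of $x_{L\cup U}$. In that case it equals $f_{K|U}f_{L\cup U}$ [Lauritzen (1996), Section 3.1]. Any barren vertex of an ancestral set is its last vertex in some topological ordering, so Proposition 2.2 takes the following form.

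**Corollary 2.3.** *$P$ is Markov if and only if, for every ancestral $A$ and every $v\in\operatorname{barren}(A)$, with district $D$, the density $f_A$ is a function of $x_{D\cup\operatorname{pa}(D)}$ times a function of $x_{A-v}$. In that case*
$$
f_A=f_{v|\operatorname{mb}(v,A)}\,f_{A-v}.\tag{1}
$$

The next lemma, proved in the Appendix, deals with zeros. For discrete variables it holds simply because a value $x_U$ of positive probability extends to a value $x_B$ of positive probability.

**Lemma 2.4.** *Let $U\subseteq B$ and $K\cap B=\varnothing$. If two functions of $x_{K\cup U}$ agree on $\{f_B>0\}$, then they agree on $\{f_U>0\}$.*

## 3. Heads and partitions

**Definition 3.1.** A nonempty set $H$ is a *head* if $H=\operatorname{barren}(H)$ and $H$ lies in one district $D$ of $\operatorname{an}(H)$. We call $D$ the district of $H$. The *tail* of $H$ is
$$
T=\operatorname{tail}(H)=(D\setminus H)\cup\operatorname{pa}(D).
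$$

Since $D\subseteq\operatorname{an}(H)$, every vertex of $T$ is a proper ancestor of a vertex of $H$. Consequently,
$$
\text{a vertex of }\operatorname{barren}(W)\text{ is not in the tail of any head contained in }W.\tag{2}
$$
In particular, $T\subseteq\operatorname{an}(H)\setminus H$.

**Lemma 3.2.** *Let $D$ be a district of an ancestral set $A$, and let $H=\operatorname{barren}(D)$.*

(a) *$H$ is a head with district $D$, and its tail $T$ satisfies $H\cup T=D\cup\operatorname{pa}(D)$.*

(b) *If a head $H'\subseteq A$ meets $D$, then $H'\subseteq D$ and $\operatorname{tail}(H')\subseteq T$.*

The proof is in the Appendix. We call $H$ and $T$ the head and tail of $D$; they do not depend on $A$. Every head $H$ arises in this way, with $A=\operatorname{an}(H)$.

For distinct heads, write $H\prec H'$ if $H\subseteq\operatorname{an}(H')$. Since $H=\operatorname{barren}(\operatorname{an}(H))$, this means $\operatorname{an}(H)\subsetneq\operatorname{an}(H')$, so $\prec$ is a strict partial order. A head is *maximal in $W$* if it is $\prec$-maximal among the heads contained in $W$. Singletons are heads, so every nonempty set has a maximal head.

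**Definition 3.3** (ER). Put $[\varnothing]=\varnothing$. For nonempty $W$, the collection $[W]$ consists of the heads maximal in $W$ together with the members of $[W']$, where $W'$ is what remains of $W$ after those heads are removed.

**Lemma 3.4.** *The collection $[W]$ partitions $W$, and it has the following properties.*

(a) *If $H$ is a head and $H\subseteq W\subseteq\operatorname{an}(H)$, then $[W]=\{H\}\cup[W\setminus H]$.*

(b) *If $D$ is a district of an ancestral set containing $W$, then $[W]=[W\cap D]\cup[W\setminus D]$.*

*Proof.* Suppose two maximal heads $H_1,H_2$ of $W$ intersect. Then their union lies in one district of $\operatorname{an}(H_1\cup H_2)$. Hence $\operatorname{barren}(H_1\cup H_2)$ is a head in $W$ whose ancestors include both, and maximality gives $H_1=H_2$. Distinct maximal heads are therefore disjoint, and each remains maximal when another is removed.

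A *peeling* of $W$ removes one maximal head at a time from the remaining set, until nothing is left. By the previous paragraph, Definition 3.3 describes a peeling. All peelings give the same partition, by induction on $|W|$, as in the diamond lemma of Newman (1942). If two peelings start with the same head, the induction hypothesis applies directly. If they start with $H_1\ne H_2$, it lets us continue the first with $H_2$ and the second with $H_1$, after which the remainders agree.

For (a), start the peeling with $H$, which is maximal in $W$. For (b), take any peeling of $W$. By Lemma 3.2(b), each of its heads lies in $D$ or avoids $D$. A maximal head stays maximal in any subset containing it, so the two subsequences are peelings of $W\cap D$ and $W\setminus D$. ∎

## 4. The factorization criterion

For any $W\subseteq V$, define
$$
F_W=\prod_{H\in[W]}f_{H|T},
$$
where $T$ is the tail of $H$ and an empty product is $1$.

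**Theorem 4.1.** *$P$ is Markov if and only if $f_A=F_A$ for every ancestral set $A$.*

If some factor of $F_A$ is undefined before extension by zero, then $f_T=0$ for a tail $T\subseteq A$, and both sides vanish. The condition therefore says exactly that the factorization holds wherever its factors are defined.

Let $D$ be a district of an ancestral set $A$, with head $H$ and tail $T$. Lemma 3.4 gives
$$
F_W=F_{W\cap D}\,F_{W\setminus D}\quad(W\subseteq A),\qquad\qquad F_D=f_{H|T}\,F_{D\setminus H}.\tag{3}
$$
By Lemma 3.2(b) and (2), respectively,
$$
\begin{aligned}
&F_W\text{ depends only on }x_{W\cup T}&&\text{if }W\subseteq D,\\
&F_W\text{ depends only on }x_{A-v}&&\text{if }W\subseteq A-v\text{ and }v\in\operatorname{barren}(A).
\end{aligned}\tag{4}
$$

We also need the familiar fact that a tail screens its head off from the other ancestors. The Appendix derives it from (1).

**Lemma 4.2.** *Let $P$ be Markov, let $H$ be a head with tail $T$, and put $B=\operatorname{an}(H)\setminus H$. Then $f_{B\cup K}=f_{K|T}\,f_B$ for every $K\subseteq H$.*

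The next lemma is the main step. It says that integrating $x_v$ out of $F_D$ gives $F_{D-v}$, however different the partitions $[D]$ and $[D-v]$ may be.

**Lemma 4.3.** *Let $P$ be Markov, let $H$ be a head with district $D$ and tail $T$, and let $v\in H$. Suppose that $f_A=F_A$ for every ancestral $A\subsetneq\operatorname{an}(H)$. Then*
$$
F_{D-v}=f_{H-v|T}\,F_{D\setminus H}\qquad\text{on }\{f_T>0\}.\tag{5}
$$

*Proof.* Put $B=\operatorname{an}(H)\setminus H$ and $U=\operatorname{an}(H)\setminus D$. The hypothesis applies to $\operatorname{an}(H)-v$ and to $B$. By (3) and Lemma 4.2,
$$
F_{D-v}\,F_U\;=\;f_{\operatorname{an}(H)-v}\;=\;f_{H-v|T}\,f_B\;=\;f_{H-v|T}\,F_{D\setminus H}\,F_U .
$$
On $\{f_B>0\}$ we may cancel $F_U$, because it is a factor of $f_B=F_{D\setminus H}F_U$. By (4), both sides of (5) are functions of $x_{H\cup T}$. Lemma 2.4 then extends the equality to $\{f_T>0\}$. ∎

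*Proof of Theorem 4.1.* Let $P$ be Markov. We use induction on $|A|$, the case $A=\varnothing$ being trivial. Choose $v\in\operatorname{barren}(A)$, and let $D$ be its district in $A$, with head $H$ and tail $T$. Then $v\in H$, and $M=\operatorname{mb}(v,A)$ equals $(H-v)\cup T$. Since $\operatorname{an}(H)\subseteq A$, the induction hypothesis allows us to use Lemma 4.3. On $\{f_T>0\}$,
$$
\begin{aligned}
f_A&=f_{v|M}\,F_{D-v}\,F_{A\setminus D}&&\text{by (1), induction and (3)}\\
&=f_{v|M}\,f_{H-v|T}\,F_{D\setminus H}\,F_{A\setminus D}&&\text{by (5)}\\
&=f_{H|T}\,F_{D\setminus H}\,F_{A\setminus D}\;=\;F_A&&\text{by the chain rule and (3).}
\end{aligned}
$$
On $\{f_T=0\}$, both $f_A$ and $F_A$ vanish.

Conversely, suppose $f_A=F_A$ for every ancestral $A$, and let $v\in\operatorname{barren}(A)$ have district $D$. By (3) and (4), $f_A=F_D\,F_{A\setminus D}$ has the form required by Corollary 2.3. ∎

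It follows that (5) holds for every head of a Markov distribution.

**Example 4.4.** In $\mathcal K$, take $A=V$ and $v=4$, so that $D=H=\{1,4\}$ and $T=\{2\}$. Identity (5) reads $f_1=f_{1|2}$, and the induction step is
$$
f_{1234}=f_{4|12}\,f_1\,f_{23|1}=f_{4|12}\,f_{1|2}\,f_{23|1}=f_{14|2}\,f_{23|1}.
$$

## 5. Parameterization of the discrete model

From now on each $\mathfrak X_v$ is finite with at least two elements, and $\mu$ is counting measure. Choose a reference state $*$ in each $\mathfrak X_v$. Let $\widetilde{\mathfrak X}_W$ be the set of configurations on $W$ with no coordinate equal to $*$.

A *parameter vector* $q$ consists of real numbers $q_H(y_H\mid x_T)$, one for each head $H$, each $y_H\in\widetilde{\mathfrak X}_H$ and each $x_T\in\mathfrak X_T$. Given $W\subseteq V$ and a configuration $x$, put $O=\{v\in W:x_v\neq *\}$ and
$$
R_W(x)=\sum_{C:\,O\subseteq C\subseteq W}(-1)^{|C\setminus O|}
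\sum_{\substack{y\in\widetilde{\mathfrak X}_C\\ y_O=x_O}}\ \prod_{H\in[C]}q_H(y_H\mid x_T).\tag{6}
$$
The statements in (4) hold for $R_W$ too, for the same reasons.

The parameter vector $q(P)$ of a distribution $P$ has entries $P(X_H=y_H\mid X_T=x_T)$, defined when $P(X_T=x_T)>0$.

**Theorem 5.1.** *Take $q=q(P)$. Then $P$ is Markov if and only if $P(X_A=x_A)=R_A(x)$ for every ancestral set $A$ and every $x$ at which the conditional probabilities in $R_A(x)$ are defined.*

At all other $x$ we have $P(X_A=x_A)=0$ automatically. For binary variables with $*=1$, the inner sum in (6) has one term, and we obtain ER's formula
$$
P(X_A=x_A)=\sum_{C:\,O\subseteq C\subseteq A}(-1)^{|C\setminus O|}\prod_{H\in[C]}P(X_H=0\mid X_T=x_T).
$$

The proof shows that $R$ and $F$ obey the same three rules.

**Lemma 5.2.** *The following hold for every real parameter vector $q$.*

(a) *If $D$ is a district of an ancestral set containing $W$, then $R_W=R_{W\cap D}\,R_{W\setminus D}$.*

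(b) *If $v\in\operatorname{barren}(W)$, then $\sum_{x_v}R_W=R_{W-v}$.*

(c) *If $H$ is a head, $H\subseteq W\subseteq\operatorname{an}(H)$ and $x_H\in\widetilde{\mathfrak X}_H$, then $R_W=q_H(x_H\mid x_T)\,R_{W\setminus H}$.*

*Proof.* (a) The parts of $(C,y)$ inside and outside $D$ range independently. The sign splits accordingly, and so does the product, by Lemma 3.4(b).

(b) By (2), $x_v$ occurs in no tail. At $x_v=*$, the terms of (6) with $v\notin C$ add up to $R_{W-v}$. For each $a\ne*$, the terms with $v\in C$ and $y_v=a$ are the negatives of the terms of $R_W$ at $x_v=a$. These cancel in the sum over $x_v$.

(c) Every term has $H\subseteq C\subseteq\operatorname{an}(H)$ and $y_H=x_H$, so Lemma 3.4(a) applies. ∎

*Proof of Theorem 5.1.* Give the undefined entries of $q(P)$ arbitrary values. Suppose first that $P$ is Markov. We claim that every district $D$ of an ancestral set, with head $H$ and tail $T$, satisfies
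$$
R_D=F_D\qquad\text{on }\{f_T>0\}.\tag{7}
$$

We use induction on $|D|$. Fix $x_T$ with $f_T(x_T)>0$, and regard both sides as functions of $x_H$. For nonempty $K\subseteq H$, the set $D\setminus K$ is a union of districts of the ancestral set $\operatorname{an}(H)\setminus K$. These districts are smaller than $D$, and their tails lie in $T$ by Lemma 3.2(b). The induction hypothesis, (3) and Lemma 5.2(a) therefore give $R_{D\setminus K}=F_{D\setminus K}$.

For $x_H\in\widetilde{\mathfrak X}_H$, Lemma 5.2(c) now gives
$$
R_D=q_H(x_H\mid x_T)\,R_{D\setminus H}=f_{H|T}\,F_{D\setminus H}=F_D .
$$
For each $v\in H$, Lemma 5.2(b) and (5) give
$$
\sum_{x_v}R_D=R_{D-v}=F_{D-v}=f_{H-v|T}\,F_{D\setminus H}=\sum_{x_v}F_D .
$$
Thus $R_D-F_D$ vanishes on $\widetilde{\mathfrak X}_H$ and sums to zero in each coordinate of $x_H$. It therefore vanishes identically, by induction on the number of coordinates equal to $*$. This proves (7).

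Now let $A$ be ancestral, and suppose the conditional probabilities in $R_A(x)$ are defined. By Lemma 3.4, the head of each district of $A$ occurs in the terms with $C=A$. Hence (7) applies at $x$ to every district of $A$. Multiplying over these districts gives $R_A=F_A$, which equals $f_A$ by Theorem 4.1.

Conversely, suppose the formula holds, and let $v\in\operatorname{barren}(A)$ have district $D$. Let $I(x)$ be the indicator that $f_{\operatorname{tail}(H)}(x)>0$ for every head $H\subseteq A$. Where $I=1$ the formula applies, and where $I=0$ we have $f_A=0$. So
$$
f_A=R_D\cdot\bigl(I\,R_{A\setminus D}\bigr).
$$
By (2), $I$ depends only on $x_{A-v}$. By (4), the product has the form required by Corollary 2.3. ∎

**Remark 5.3.** Neither theorem can hold for arbitrary values of the undefined conditional probabilities. In $\mathcal K$, let all four variables be binary and equal to $0$ almost surely. At $x=(1,1,0,0)$ the probability is zero. However, every conditional probability in $F_V$ and $R_V$ is undefined there, and values can be assigned that make either expression nonzero.

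## 6. Model smoothness

Let $\mathcal P_{\mathcal G}$ be the set of strictly positive Markov distributions, and let $\mathcal Q_{\mathcal G}=\{q(P):P\in\mathcal P_{\mathcal G}\}$. This is a subset of $\mathbb R^d$, where
$$
d=\sum_{H\text{ a head}}|\mathfrak X_{\operatorname{tail}(H)}|\prod_{v\in H}\bigl(|\mathfrak X_v|-1\bigr).
$$
In the binary case, $d=\sum_H2^{|\operatorname{tail}(H)|}$.

**Theorem 6.1.** *A vector $q\in\mathbb R^d$ belongs to $\mathcal Q_{\mathcal G}$ if and only if $R_V(x)>0$ for all $x$. In that case $R_V$ is the mass function of the unique $P\in\mathcal P_{\mathcal G}$ with $q(P)=q$.*

*Proof.* Necessity and uniqueness follow from Theorem 5.1. For sufficiency, suppose $R_V>0$.

Any ancestral set $A$ can be reached from $V$ by repeatedly deleting a barren vertex outside $A$. By Lemma 5.2(b), the margin of $R_V$ on $A$ is therefore $R_A$. Since $R_\varnothing=1$, the function $R_V$ is the mass function of a distribution $P$. This distribution is Markov, by Lemma 5.2(a), (4) and Corollary 2.3.

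Finally, let $H$ be a head and $B=\operatorname{an}(H)\setminus H$. Lemma 5.2(c) with $W=\operatorname{an}(H)$ gives
$$
P(X_H=y_H\mid X_B=x_B)=q_H(y_H\mid x_T).
$$
The right side depends on $x_B$ only through $x_T$, so $q(P)=q$. ∎

**Theorem 6.2.** *The set $\mathcal Q_{\mathcal G}$ is open, and $q\mapsto R_V$ is a smooth parameterization of $\mathcal P_{\mathcal G}$. Hence $\mathcal P_{\mathcal G}$ is a curved exponential family of dimension $d$.*

*Proof.* By Theorem 6.1, $\mathcal Q_{\mathcal G}$ is defined by finitely many strict polynomial inequalities, so it is open. It is nonempty because the uniform distribution is Markov.

The polynomial map $q\mapsto R_V$ takes $\mathcal Q_{\mathcal G}$ onto $\mathcal P_{\mathcal G}$. It has the left inverse $P\mapsto q(P)$, which is smooth on the whole open probability simplex. It is thus a homeomorphism onto its image, and its Jacobian has rank $d$ by the chain rule. So $\mathcal P_{\mathcal G}$ is an embedded $d$-dimensional submanifold of the full multinomial family, that is, a curved exponential family. ∎

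## 7. Discussion

The partition enters the proofs only through the two rules of Lemma 3.4, and m-separation only through Proposition 2.2. We never describe how $[D]$ differs from $[D-v]$, because Lemma 4.3 compares the two products directly. Once that comparison is known, the inclusion–exclusion formula is forced: a function on $\mathfrak X_H$ is determined by its values on $\widetilde{\mathfrak X}_H$ and its sums over single coordinates.

## Appendix: Technical proofs

*Proof of Lemma 2.4.* Let $N\subseteq\mathfrak X_{K\cup U}$ be the set on which the two functions differ. By Tonelli's theorem and the hypothesis,
$$
\int 1_N\,f_U\,d\mu_{K\cup U}=\int 1_N\,f_B\,d\mu_{K\cup B}=0 .
$$
Hence $N\cap\{f_U>0\}$ is null. ∎

*Proof of Lemma 3.2.* (a) We have $D\subseteq\operatorname{an}(D)=\operatorname{an}(H)\subseteq A$. So $D$, being a district of $A$, is also a district of $\operatorname{an}(H)$. Thus $H$ is a head with district $D$, and the formula for $H\cup T$ follows from Definition 3.1.

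(b) The district of $H'$ is a subset of $A$ that is connected by bidirected edges and meets $D$, so it lies in $D$. Hence $H'\subseteq D$ and $\operatorname{tail}(H')\subseteq D\cup\operatorname{pa}(D)=H\cup T$. By (2) with $W=D$, this tail avoids $H$. ∎

*Proof of Lemma 4.2.* Write $H=\{h_1,\dots,h_k\}$ and $A_i=B\cup\{h_1,\dots,h_i\}$. Each $A_i$ is ancestral, and $h_i$ is barren in it. The district of $h_i$ in $A_i$ lies in the district of $H$, so $\operatorname{mb}(h_i,A_i)\subseteq H\cup T$. Applying (1) $k$ times gives
$$
f_{B\cup H}=f_B\prod_{i=1}^k f_{h_i|\operatorname{mb}(h_i,A_i)},
$$
which is a function of $x_B$ times a function of $x_{H\cup T}$. Therefore $X_H\perp\!\!\!\perp X_{B\setminus T}\mid X_T$, and $f_{B\cup H}=f_{H|T}f_B$. Integrating out $x_{H\setminus K}$ gives the result. ∎
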